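# Poincaré Symmetry of Rotating and Inhomogeneous Black Hole Interiors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous model of the Schwarzschild interior is invariant under the Poincaré group ISO(2,1). We show that this symmetry requires neither homogeneity, nor spherical symmetry, nor any isometry. We evaluate the Einstein–Maxwell–Λ action on a family of metrics built around a shear-free null congruence, whose fields depend on all four coordinates. The family contains the Kerr–Newman black hole and every algebraically special vacuum metric whose rays expand or twist. After a local field redefinition, the action splits exactly into one mechanical system per light ray, and each ray carries its own off-shell ISO(2,1) symmetry. The two Casimirs, which vanish for Schwarzschild, now measure the twist and the charge. The Poincaré charges of a ray extend to an exact $\mathfrak{bms}_3$ algebra of conserved charges if and only if its twist vanishes. Finally, we classify the deformations of the homogeneous dynamics in which the metric components remain Poincaré generators. They form a two-parameter family, and remove the singularity precisely when the representation is massive.

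## 1 Introduction

Symmetry reduction makes general relativity solvable, and it sometimes produces invariances that were not visible in the full theory. It is then important to know whether these belong to gravity or only to the reduction. A direct test is to give the discarded dependence back to the fields and see what survives.

Geiller, Livine and Sartini found such an invariance inside the Schwarzschild black hole [1]. In a suitable time $\tau$, the Kantowski–Sachs action is invariant under Möbius maps of $\tau$ and under three translations of a metric component. These form ISO(2,1), realized with vanishing Casimirs. The authors asked whether this structure exists in inhomogeneous spacetimes, whether the larger group BMS$_3$ can be a symmetry, and which regularizations of the singularity respect it.

Several extensions have since been found. A cosmological constant was included in [3], and Bianchi models were surveyed in [4]. A Schrödinger symmetry was exhibited for Schwarzschild–(A)dS mechanics [5, 6], and then for static spherical models with Maxwell or scalar fields [7]. A generalized Schrödinger symmetry has also been reported for the Vaidya superspace (see [8] and reference 14 therein), so we claim no priority for the spherical inhomogeneous sector. BMS$_3$ was found to be broken to its Poincaré subgroup unless Stückelberg fields are added [2]. All these models are homogeneous or spherically symmetric. For Kerr, a Möbius symmetry of stationary axisymmetric tides was recently found [9], but it acts on the Weyl coordinates of the tidal field and leaves the black hole itself fixed. To our knowledge, the symmetry of [1] has not been extended to Kerr or to spacetimes without isometries.

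In this article we construct this extension. The idea is that $\tau$ is the affine parameter of the radial light rays, and that what matters about these rays is that they have no shear. We obtain three results.

1. On the four-dimensional ansatz (2.2), the Einstein–Maxwell–Λ action is invariant off shell under $C^\infty(\mathcal N,\mathrm{ISO}(2,1))$, where $\mathcal N$ is the three-dimensional space of rays. For Kerr–Newman the Casimirs are $4a^2\cos^2\theta$ and $-(2a^2\cos^2\theta+Q^2)$.
2. On a ray without twist, $\mathfrak{bms}_3$ is an exact symmetry of the unmodified action. On a ray with twist, no such extension of the Poincaré charges exists.
3. The Hamiltonians found in this way, continued to arbitrary values of the Casimirs, exhaust the deformations of the model of [1] that preserve its algebra.

As in [1], the symmetry is that of a reduced action. This action imposes some of the Einstein equations, and the others become conditions on the charges.

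The geometry we use is classical [10], and on-shell decoupling along shear-free rays underlies the discovery of the Robinson–Trautman and Kerr solutions [11, 12]. Ray-by-ray phase spaces are also familiar on null hypersurfaces [13], whereas our slices are transverse to the rays. The new ingredient is the off-shell identity (2.5).

The plan is as follows. Section 2 derives the reduced action, its Poincaré algebra and its solutions. Section 3 establishes the invariance of the action and describes how it moves solutions. Section 4 treats BMS$_3$, and section 5 treats regularizations. The curvature computation is in the appendix.

## 2 Classical theory

We set $G=1$, write a dot for $\partial_\tau$, and use $\simeq$ for equality up to the divergence of a local expression.

Let $\xi=(v,x^I)$, with $I=1,2$, be coordinates on $\mathcal N$. We fix a two-dimensional Riemannian metric $h_{IJ}(x)$ and arbitrary functions $L_I(\xi)$ and $U_I(\xi)$, and form

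$$
\lambda=dv+L_I\,dx^I,\qquad W=(U_I-\tau\,\partial_vL_I)\,dx^I. \tag{2.1}
$$

The metric and the Maxwell potential are

$$
ds^2=-F\lambda^2+2\lambda\,(d\tau+W)+V_1\,h_{IJ}\,dx^Idx^J,\qquad \mathcal A=\Phi\,\lambda . \tag{2.2}
$$

The dynamical fields $F$, $V_1>0$ and $\Phi$ are arbitrary functions of all four coordinates. The vector $\ell=\partial_\tau$ is null, and it preserves its dual one-form $\lambda$, so it is an affinely parametrized geodesic field. It has no shear, because the transverse metric only changes by a scale along it.

The background will enter the dynamics through two functions on $\mathcal N$. With $\eth_I=\partial_I-L_I\partial_v$, and $\epsilon^{IJ}$ the Levi-Civita tensor of $h$, they are

$$
2n=\epsilon^{IJ}\eth_IL_J,\qquad 2w=\epsilon^{IJ}\big(\eth_IU_J+U_I\,\partial_vL_J\big). \tag{2.3}
$$

The twist of the congruence is $n/V_1$, up to orientation.

### 2.1 One mechanical system per light ray

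We trade $F$ for the field

$$
V_2=-\frac12\big(V_1F+\tau\,\partial_vV_1\big)+\frac{\Lambda}{6}\big(\tau^3\dot V_1-3\tau^2V_1\big). \tag{2.4}
$$

This redefinition is local and has a local inverse. Our central claim is that, with $d\mu=\sqrt h\,dv\,d^2x/8\pi$,

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-2\Lambda-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\big)\simeq\int_{\mathcal N}d\mu\int d\tau\,\mathcal L,
$$

$$
\boxed{\ \mathcal L=\frac{\dot V_1(V_2\dot V_1-2V_1\dot V_2)}{2V_1^2}-\frac{2n^2V_2}{V_1^2}-\frac{2nw}{V_1}+V_1\dot\Phi^2-\frac{4n^2\Phi^2}{V_1}\ } \tag{2.5}
$$

No derivative of a field along $\mathcal N$ remains. The first term is the Lagrangian of [1]. That model is recovered, with unit fiducial length, for $h=d\Omega^2$, $L=U=\Phi=\Lambda=0$ and fields depending only on $\tau$.

Let us derive (2.5). The Lagrangian is homogeneous of degree one in $(V_1,V_2,n,w)$. We may therefore use isothermal coordinates, absorb the conformal factor of $h$ into these four quantities, and set $h_{IJ}=\delta_{IJ}$. With $r=\sqrt{V_1}$, the appendix gives

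$$
\tfrac12\sqrt{-g}\,R\simeq\dot r\,\partial_\tau(rF)+2\dot r\,\partial_vr+\frac{n^2F}{r^2}-\frac{2n\,(w-\tau\partial_vn)}{r^2}. \tag{2.6}
$$

Neighbouring rays are still coupled by $\partial_vr$. Introduce $y=rF+2\tau\,\partial_vr$, which satisfies

$$
\dot r\,\dot y=\dot r\,\partial_\tau(rF)+2\dot r\,\partial_vr+\partial_v(\tau\dot r^2),
$$

$$
\frac{n^2y}{r^3}=\frac{n^2F}{r^2}+\frac{2\tau n\,\partial_vn}{r^2}-\partial_v\Big(\frac{\tau n^2}{r^2}\Big).
$$

The same shift thus removes both the coupling and the explicit $\tau$ dependence:

$$
\tfrac12\sqrt{-g}\,R\simeq\dot r\,\dot y+\frac{n^2y}{r^3}-\frac{2nw}{r^2}. \tag{2.7}
$$

For $\Lambda=0$ we have $y=-2V_2/r$, and (2.7) becomes the first three terms of (2.5). The last two terms are $-\frac12\sqrt{-g}\,\mathcal F^2$, as computed in the appendix.

It remains to include $-\Lambda V_1$. Since $\mathcal L$ is affine in $V_2$, substitution gives, for any function $\alpha(\tau,\xi)$,

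$$
\mathcal L\big[V_2+\alpha\dot V_1-\dot\alpha V_1\big]=\mathcal L[V_2]-\alpha^{(3)}V_1+\partial_\tau\Big(\ddot\alpha V_1-\alpha\,\frac{\dot V_1^2-4n^2}{2V_1}\Big). \tag{2.8}
$$

The choice $\alpha=\Lambda\tau^3/6$ produces $-\Lambda V_1$ and accounts for the last term of (2.4). This use of a cubic $\alpha$ comes from [2, 3]. The proof of (2.5) is complete.

Varying $F$, $V_1$ and $\Phi$ gives the $\ell\ell$ component of the Einstein equations, their transverse trace, and the $\ell$ component of the Maxwell equations. Every Einstein–Maxwell solution of the form (2.2) is therefore a solution of (2.5).

### 2.2 The Poincaré algebra and its Casimirs

We now work on a single ray, where $n$ and $w$ are constants. The momenta are

$$
P_1=\frac{V_2\dot V_1-V_1\dot V_2}{V_1^2},\qquad P_2=-\frac{\dot V_1}{V_1},\qquad \Pi=2V_1\dot\Phi,
$$

and the Hamiltonian is

$$
H=-V_1P_1P_2-\frac12V_2P_2^2+\frac{2n^2V_2}{V_1^2}+\frac{q}{V_1},\qquad q=2nw+\frac{\Pi^2}{4}+4n^2\Phi^2. \tag{2.9}
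$$

The function $q$ commutes with $V_i$ and $P_i$, and hence with $H$. Define

$$
C=-V_1P_1-V_2P_2,\qquad D=V_1P_2,\qquad A=\frac12V_1P_2^2+\frac{2n^2}{V_1}. \tag{2.10}
$$

The non-vanishing brackets among $(V_2,C,H,V_1,D,A)$ are

$$
\begin{aligned}
\{C,V_2\}&=V_2, & \{V_2,H\}&=C, & \{C,H\}&=-H,\\
\{C,V_1\}&=V_1, & \{A,C\}&=A, & \{A,V_2\}&=-D,\\
\{D,H\}&=-A, & \{V_1,H\}&=-D, & \{D,V_2\}&=-V_1 .
\end{aligned} \tag{2.11}
$$

The brackets with $C$ express the weights under the scaling $(V_i,P_i)\to(cV_i,P_i/c)$. The only other brackets sensitive to the new terms are $\{D,H\}$ and $\{A,H\}$. For these we use $\{P_2,H\}=\frac12P_2^2-2n^2/V_1^2$, which gives

$$
\{D,H\}=-V_1P_2^2+V_1\{P_2,H\}=-A,
$$

$$
\{A,H\}=\Big(\frac{P_2^2}{2}-\frac{2n^2}{V_1^2}\Big)(-V_1P_2)+V_1P_2\,\{P_2,H\}=0 .
$$

The relations (2.11) are exactly those of the $\mathfrak{iso}(2,1)$ algebra of [1], with translations $(V_1,D,A)$. What changes is the representation. Inserting (2.9) and (2.10) in the two Casimirs, we find

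$$
\mathcal C_1=2AV_1-D^2=4n^2,\qquad \mathcal C_2=AV_2+CD-HV_1=-q. \tag{2.12}
$$

A twisting ray is thus a massive Poincaré particle of mass $2|n|$, and $q$ gives its Pauli–Lubański invariant.

### 2.3 Classical solutions

The algebra gives $\ddot V_1=A$ and $\ddot V_2=-H$, with $A$ and $H$ conserved. Assume $A>0$, which is automatic when $n\neq0$. Then

$$
z=\tau+\frac DA,\qquad B=C-\frac{HD}{A} \tag{2.13}
$$

are conserved as well. Evaluating (2.12) at $\tau=z$ fixes the remaining constants, and we get

$$
V_1=\frac A2(\tau-z)^2+\frac{2n^2}{A},\qquad V_2=-\frac H2(\tau-z)^2+B(\tau-z)+\frac{2n^2H}{A^2}-\frac qA. \tag{2.14}
$$

Here $A$, $z$, $B$ and $H$ are free functions on $\mathcal N$. We now identify some solutions, taking $\Lambda=0$.

**Kerr–Newman.** In ingoing Kerr coordinates, the solution has the form (2.2) with $h=d\Omega^2$, $L=U=-a\sin^2\theta\,d\varphi$ and

$$
V_1=\tau^2+a^2\cos^2\theta,\qquad V_1F=V_1-2M\tau+Q^2,\qquad \Phi=-\frac{Q\tau}{V_1}.
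$$

Thus $n=w=-a\cos\theta$ and $(A,z,B,H)=(2,0,M,1)$. Between the horizons, $\tau$ is a time coordinate. The Casimirs read off from $V_1$ and $V_2$ are

$$
\mathcal C_1=4a^2\cos^2\theta,\qquad \mathcal C_2=-(2a^2\cos^2\theta+Q^2). \tag{2.15}
$$

This provides a check of (2.5), since $q$ can be computed independently from (2.9). We have $2nw=2a^2\cos^2\theta$ and

$$
\frac{\Pi^2}{4}+4n^2\Phi^2=Q^2\,\frac{(\tau^2-n^2)^2+4n^2\tau^2}{V_1^2}=Q^2,
$$

in agreement with (2.15).

**Taub–NUT.** Here $h=d\Omega^2$, $L=2N\cos\theta\,d\varphi$, $U=0$, $V_1=\tau^2+N^2$ and $V_1F=\tau^2-2M\tau-N^2$. Every ray has $\mathcal C_1=4N^2$ and $\mathcal C_2=0$.

**Algebraically special vacua.** We use the following result ([10], chapters 28 and 29). An algebraically special vacuum metric whose repeated principal congruence has non-zero expansion or twist can be written locally as

$$
ds^2=\frac{\tau^2+\Sigma^2}{P^2}\,h-2\lambda_0(d\tau+W)-F\lambda_0^2,\qquad F=K-2\tau\,\partial_u\ln P-\frac{2(m\tau+\tilde m\Sigma)}{\tau^2+\Sigma^2}.
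$$

In this formula $h$ is flat, $\lambda_0=du+L^0_Idx^I$, and $W_I+\tau\partial_uL^0_I$ is independent of $\tau$, as are $L^0_I,P,\Sigma,K,m,\tilde m$.

Setting $v=-u$ and $L=-L^0$ gives precisely (2.1) and (2.2). The shift in (2.4) cancels the term cubic in $\tau$ in $V_1F$, leaving

$$
V_2=-\frac{K(\tau^2+\Sigma^2)-2(m+\Sigma\,\partial_u\Sigma)\tau-2\tilde m\Sigma}{2P^2}.
$$

This is quadratic in $\tau$, as required, with $A=2/P^2$ and $H=AK/2$. For $L^0=\Sigma=W=0$ we obtain the radiative Robinson–Trautman spacetimes, which generically have no Killing vector. There $K$ is the Gauss curvature of $h/P^2$, and $H=AK/2$ replaces the Hamiltonian constraint of [1].

## 3 Symmetries of the reduced action

We now show that the algebra (2.11) integrates to an off-shell symmetry whose parameters can be chosen independently on every ray.

### 3.1 Möbius transformations and translations on each ray

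We take the transformations of [1], let their parameters depend on $\xi$, and treat $\Phi$ as a scalar:

$$
\begin{aligned}
D_f:&\quad \tilde\tau=f(\tau,\xi),\qquad \widetilde V_i(\tilde\tau,\xi)=\dot f\,V_i(\tau,\xi),\qquad \widetilde\Phi(\tilde\tau,\xi)=\Phi(\tau,\xi),\\
T_\alpha:&\quad \widetilde V_2=V_2+\alpha\dot V_1-\dot\alpha V_1,\qquad \widetilde V_1=V_1,\qquad\widetilde\Phi=\Phi .
\end{aligned} \tag{3.1}
$$

Here $\dot f>0$. The background $(h,L,U)$ is unchanged, and the new $F$ follows from (2.4).

By (2.8), $T_\alpha$ is a symmetry whenever $\alpha$ is quadratic in $\tau$.

Under $D_f$, the one-forms $V_2\,d\tau/V_1^2$, $d\tau/V_1$ and $V_1\dot\Phi^2d\tau$ are invariant. The last four terms of (2.5) are therefore invariant for any $f$. For the first term, put $\sigma=\ddot f/\dot f$, so that $\partial_{\tilde\tau}\widetilde V_i=\dot V_i+\sigma V_i$. This term then changes by $-\sigma\dot V_2-\frac12\sigma^2V_2$, and

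$$
\widetilde{\mathcal L}\,d\tilde\tau=\big[\mathcal L+\mathrm{Sch}[f]\,V_2-\partial_\tau(\sigma V_2)\big]d\tau,\qquad \mathrm{Sch}[f]=\dot\sigma-\tfrac12\sigma^2. \tag{3.2}
$$

Hence $D_f$ is a symmetry whenever $f$ is a Möbius map of $\tau$, away from its pole.

Neither computation differentiates along $\mathcal N$, so all six parameters may be arbitrary smooth functions of $\xi$. The composition laws of [1], in particular $D_f^{-1}T_\alpha D_f=T_{(\alpha\circ f)/\dot f}$, hold ray by ray. We conclude that **the Einstein–Maxwell–Λ action restricted to (2.2) is invariant, up to boundary terms, under $C^\infty(\mathcal N,\mathrm{ISO}(2,1))$.**

### 3.2 Noether charges

For $X$ and $\alpha$ quadratic in $\tau$, define on each ray

$$
\mathcal Q_X=XH+\dot XC-\ddot XV_2,\qquad \mathcal P_\alpha=\alpha A+\dot\alpha D+\ddot\alpha V_1. \tag{3.3}
$$

Their total derivatives are $-X^{(3)}V_2$ and $\alpha^{(3)}V_1$, which vanish. They generate the infinitesimal form of (3.1):

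$$
\{\mathcal Q_X,V_i\}=\dot XV_i-X\dot V_i,\qquad \{\mathcal Q_X,\Phi\}=-X\dot\Phi,\qquad \{\mathcal P_\alpha,V_2\}=\alpha\dot V_1-\dot\alpha V_1 .
$$

With $[X,Y]=X\dot Y-\dot XY$, the relations (2.11) give

$$
\{\mathcal Q_X,\mathcal Q_Y\}=\mathcal Q_{[X,Y]},\qquad \{\mathcal Q_X,\mathcal P_\alpha\}=\mathcal P_{[X,\alpha]},\qquad \{\mathcal P_\alpha,\mathcal P_{\alpha'}\}=0. \tag{3.4}
$$

The field theory charges are $\int d\mu\,\mathcal Q_X$ and $\int d\mu\,\mathcal P_\alpha$, with parameters of compact support in $\mathcal N$. Since the canonical brackets are ultralocal, they obey (3.4) as well and form an $\mathfrak{iso}(2,1)$ current algebra.

### 3.3 Action on the solutions

Let us apply the symmetry to (2.14). The affine map $f=c\tau+d$ and the translation $\alpha=\alpha_0+\alpha_1(\tau-z)$ act respectively as

$$
\begin{aligned}
(A,z,B,H)&\mapsto(A/c,\ cz+d,\ B,\ H/c),\\
(A,z,B,H)&\mapsto(A,\ z,\ B+\alpha_0A,\ H-\alpha_1A).
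\end{aligned} \tag{3.5}
$$

The four functions $c>0$, $d$, $\alpha_0$ and $\alpha_1$ can thus send any values of the charges to any others. For a given background and a given $q$, all the metrics (2.14) lie on one orbit.

For instance, every Robinson–Trautman vacuum is locally a Poincaré transform of Schwarzschild, since its transverse metric is locally conformal to the round one. On the Kerr background, the constant translation $\alpha=\delta M/2$ shifts $M$ by $\delta M$ at fixed $a$. The Kerr–Schild map from flat space to Kerr is therefore one of our translations, which shows that the symmetry is not a diffeomorphism.

A generic transformation does not preserve the remaining Einstein equations, just as in [1] it shifts the Hamiltonian constraint. In spherical symmetry we can say exactly what happens. Take $h=d\Omega^2$, $L=U=\Phi=\Lambda=0$, and charges depending only on $v$. With $\beta=\sqrt{A/2}$, $r=\beta(\tau-z)$ and $d\tilde v=dv/\beta$, the metric becomes

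$$
ds^2=-(\beta^2F+2\beta\,\partial_vr)\,d\tilde v^2+2\,d\tilde v\,dr+r^2d\Omega^2 .
$$

Inserting (2.4) and (2.14), we find

$$
\beta^2F+2\beta\,\partial_vr=\kappa-\frac{2m}{r},\qquad \kappa=H-\tfrac12z\,\partial_vA,\qquad m=\beta\big(B-\tfrac12Az\,\partial_vz\big). \tag{3.6}
$$

This is a generalized Vaidya metric with mass function $m+(1-\kappa)r/2$, sourced by null dust and radial strings [14]. It is a vacuum solution exactly when $\kappa=1$ and $m$ is constant.

## 4 Exact BMS$_3$ symmetry

Equations (2.8) and (3.2) show that (3.1) is not a symmetry for general $f$ and $\alpha$. This is the breaking of BMS$_3$ studied in [2]. We show here that a different extension of the Poincaré charges is unbroken when $n=0$, and that no extension exists when $n\neq0$. We work on one ray, and regard $X$ and $\alpha$ as smooth vector fields on the compactified $\tau$ axis.

A similar distinction between massless and massive particles appears in [15], and the infinite dimensionality of massive BMS$_3$ orbits is well known [16].

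### 4.1 Rays without twist

Let $n=0$ and $A>0$. Then $z=\tau-2V_1/\dot V_1$ is the time at which the area $V_1$ vanishes. We evaluate the parameters at this time instead of the running one, and define

$$
\mathcal Q_X=H\,X(z)+B\,\dot X(z)+\frac qA\,\ddot X(z),\qquad \mathcal P_\alpha=A\,\alpha(z). \tag{4.1}
$$

These functions are conserved for **arbitrary** $X$ and $\alpha$, because $A,z,B,H,q$ are.

For quadratic parameters they reduce to (3.3). To see this, expand around $\tau$ with $z-\tau=D/A$ and use $D^2=2AV_1$. The result for $\mathcal P_\alpha$ is immediate. In $\mathcal Q_X$, the coefficient of $\dot X$ is $C$, and that of $\ddot X$ is $(CD-HV_1+q)/A$, which equals $-V_2$ by (2.12).

From (2.11) and (2.13), the only non-zero brackets among the five constants are

$$
\{H,z\}=1,\qquad \{B,A\}=-A .
$$

It follows that the $\mathcal P$'s commute and that $\{\mathcal Q_X,\mathcal P_\alpha\}=A(X\dot\alpha-\dot X\alpha)$. We also get

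$$
\{\mathcal Q_X,\mathcal Q_Y\}=H\,[X,Y]+B\,(X\ddot Y-\ddot XY)+\frac qA\big(XY^{(3)}-X^{(3)}Y+\dot X\ddot Y-\ddot X\dot Y\big),
$$

with all functions evaluated at $z$. The last two parentheses are the first and second derivatives of $[X,Y]$. The relations (3.4) therefore hold for all smooth parameters, which is the $\mathfrak{bms}_3$ algebra without central charges.

A conserved function on phase space generates a symmetry of the first-order action. Since the momenta are auxiliary fields, it also generates a symmetry of $\mathcal L$. The supertranslations, for example, read

$$
V_2\mapsto V_2+\alpha(z)\,\dot V_1+\dot\alpha(z)\,V_1. \tag{4.2}
$$

We can check this case directly. The Euler–Lagrange expression of $V_2$ is $E=\ddot V_1/V_1-\dot V_1^2/2V_1^2$. Off shell we have $\dot A=\dot V_1E$ and $\dot z=V_1E/A$, so $\Delta\mathcal L\simeq E\,\Delta V_2=\partial_\tau\big(A\,\alpha(z)\big)$.

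In particular, the Kantowski–Sachs action of [1] has an exact $\mathfrak{bms}_3$ symmetry without additional fields.

### 4.2 Rays with twist

Let $n\neq0$. Suppose that (3.3) extends linearly to all smooth vector fields so that (3.4) holds, possibly with the standard central terms. We derive a contradiction.

Pick a point of phase space, and let $A_*$ and $z_*$ be the values of $A$ and $z$ there. Define an angle by $\tau-z_*=(2|n|/A_*)\tan(\vartheta/2)$. Set $\varepsilon_k=e^{ik\vartheta}\partial_\vartheta$, $T_k=\mathcal P_{\varepsilon_k}$ and $\delta_j=-i\{\mathcal Q_{\varepsilon_j},\cdot\}$. Then

$$
\delta_jT_k=(k-j)\,T_{j+k}+c\,j(j^2-1)\,\delta_{j+k,0}
$$

for some constant $c$. The modes $k=0,\pm1$ are quadratic in $\tau$. By (3.3) and (2.12), they obey $T_0^2-T_1T_{-1}=4n^2$ on the whole phase space. At the chosen point, $T_{\pm1}=0$ and $T_0=2|n|$.

Acting with $\delta_j$ on this identity, for $|j|\geq2$, gives the further identity

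$$
-2j\,T_0T_j+(j-1)\,T_{j+1}T_{-1}+(j+1)\,T_1T_{j-1}=0. \tag{4.3}
$$

At the chosen point, it forces $T_j=0$ for every $j\neq0$. We now act on (4.3) with $\delta_{-j}$, for $j\ge2$, and evaluate at that point. Only one term survives, and

$$
T_0\big(2T_0-c\,(j^2-1)\big)=0 .
$$

The cases $j=2$ and $j=3$ together imply $T_0=0$, which contradicts $n\neq0$.

The extension therefore exists if and only if the twist vanishes. In Kerr this selects the equatorial rays, which are exactly the principal rays that reach the ring singularity.

## 5 Symmetry-preserving regularizations

It was proposed in [1] to select regularizations of the interior by requiring the Poincaré symmetry. We can now solve this problem under the condition that the metric components $V_1$ and $V_2$ remain generators.

Consider any connected four-dimensional phase space with six real functions obeying (2.11), where $V_1>0$ and $H$ generates the evolution. Define

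$$
P_2=\frac{D}{V_1},\qquad P_1=-\frac{C+V_2P_2}{V_1}.
$$

The algebra alone gives $\{V_i,P_j\}=\delta_{ij}$ and $\{V_1,V_2\}=\{P_1,P_2\}=0$, so these are local Darboux coordinates. The Casimirs commute with them and are therefore constants. Solving their definitions in (2.12) for $A$ and $H$, we obtain

$$
H=-V_1P_1P_2-\frac12V_2P_2^2+\frac{\mathcal C_1V_2}{2V_1^2}-\frac{\mathcal C_2}{V_1}. \tag{5.1}
$$

This is (2.9), with arbitrary real constants in place of $4n^2$ and $-q$. **No other deformation preserves the algebra.**

Along any trajectory, $V_1$ is a polynomial of degree at most two in $\tau$, with discriminant $-\mathcal C_1$. If $\mathcal C_1\le0$, every non-constant $V_1$ vanishes at a finite time. If $\mathcal C_1>0$, then $A>0$ and

$$
V_1\ge\frac{\mathcal C_1}{2A}>0 .
$$

The metric $(2V_2/V_1)\,dv^2+2\,dv\,d\tau+V_1d\Omega^2$ is then smooth for all real $\tau$, and the spheres bounce. The singularity is thus removed exactly for massive representations, whose radial dynamics is that of a twisting ray.

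The polymer model of [1] lies outside this classification because its metric is built from non-linear functions of the generators. For the quantum counterpart of that model, see [17].

## 6 Discussion and perspectives

We have shown that the Poincaré symmetry of the Schwarzschild interior is a property of shear-free light rays. It acts on their affine parameter, one ray at a time, and persists with rotation, charge, a cosmological constant and gravitational radiation. The Casimirs acquire a geometrical meaning, and the first one decides both whether the ray focuses and whether BMS$_3$ is a symmetry.

These results have definite limits. They are classical and hold up to boundary terms. They rely on the affine gauge, and such hidden symmetries can depend on the gauge [8]. Most importantly, the data $(h,L,U)$ are held fixed. We do not claim a symmetry of the unrestricted Einstein–Hilbert action, and we have not determined in general which subgroup preserves all the Einstein equations.

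Two questions follow naturally. The first is whether $W$ can be made dynamical, and shear included, while keeping the transformations local. The second is quantum. The representation theory used for Schwarzschild in [17] can now be applied to Kerr ray by ray, with the Casimirs (2.15), and the remaining Einstein equations would have to be imposed as constraints between the rays.

## Appendix: Curvature of the ansatz

Take $h_{IJ}=\delta_{IJ}$ and $V_1=r^2$, so that $\sqrt{-g}=r^2$. We use the frame

$$
\ell=\partial_\tau,\qquad k=\partial_v+\tfrac12F\partial_\tau,\qquad e_I=r^{-1}\mathcal D_I,\qquad \mathcal D_I=\eth_I-W_I\partial_\tau,
$$

whose non-zero products are $g(\ell,k)=1$ and $g(e_I,e_J)=\delta_{IJ}$. Put $b_I=\partial_vL_I=-\dot W_I$ and $d_I=\mathcal D_I\ln r$.

From (2.3) we have $2\,\partial_vn=\epsilon^{IJ}\eth_Ib_J$. It follows that

$$
\epsilon^{IJ}\mathcal D_IW_J=\epsilon^{IJ}(\eth_IW_J+W_Ib_J)=2\hat w,\qquad \hat w=w-\tau\,\partial_vn,
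$$

and $[\mathcal D_1,\mathcal D_2]=-2n\,\partial_v-2\hat w\,\partial_\tau$. The commutators of the frame are then

$$
\begin{aligned}
[\ell,k]&=\tfrac12\dot F\,\ell,\\
[\ell,e_I]&=-\frac{\dot r}{r}\,e_I+\frac{b_I}{r}\,\ell,\\
[k,e_I]&=-\frac{k(r)}{r}\,e_I-\frac{b_I}{r}\,k+\gamma_I\,\ell,\\
[e_1,e_2]&=\frac{-2n\,k+(nF-2\hat w)\,\ell}{r^2}+\frac{d_2e_1-d_1e_2}{r}.
\end{aligned}
$$

The functions $\gamma_I$ drop out of all the contractions below.

For any frame with constant scalar products, write $[e_a,e_b]=c_{ab}{}^ce_c$ and $u_a=c_{ab}{}^b$. The scalar curvature is given by the standard identity underlying teleparallel gravity [18],

$$
R=2\nabla_\mu(u^ae_a^\mu)+u_au^a-\tfrac12\,c_{ab}{}^c\,c^a{}_c{}^b-\tfrac14\,c_{abc}\,c^{abc}. \tag{A.1}
$$

In our case $u_\ell=-2\dot r/r$, $u_k=-\frac12\dot F-2k(r)/r$ and $u_I=-d_I/r$. Writing $b^2=b_Ib_I$ and $d^2=d_Id_I$, we find

$$
\begin{aligned}
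r^2\,u_au^a&=2r\dot r\dot F+8\dot r\,k(r)+d^2,\\
r^2\,c_{ab}{}^c\,c^a{}_c{}^b&=4\dot r\,k(r)+2b^2+d^2,\\
r^2\,c_{abc}\,c^{abc}&=8\dot r\,k(r)-4b^2+2d^2-\frac{8n(nF-2\hat w)}{r^2}.
\end{aligned}
$$

The terms in $d^2$ cancel in (A.1). So do those in $b^2$, thanks to the $\tau$ dependence chosen for $W$ in (2.1). We are left with

$$
\tfrac12\sqrt{-g}\,R\simeq r\dot r\dot F+2\dot r\,k(r)+\frac{n(nF-2\hat w)}{r^2},
$$

which is (2.6), since $k(r)=\partial_vr+\frac12F\dot r$.

Finally, $\mathcal F=d\Phi\wedge\lambda+\Phi\,d\lambda$ has components $\mathcal F(\ell,k)=\dot\Phi$, $\mathcal F(\ell,e_I)=0$ and $\mathcal F(e_1,e_2)=2n\Phi/r^2$. The components $\mathcal F(k,e_I)$ enter $\mathcal F^2$ only multiplied by $\mathcal F(\ell,e_I)$. Therefore

$$
-\tfrac12\sqrt{-g}\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}=V_1\dot\Phi^2-\frac{4n^2\Phi^2}{V_1}.
$$
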